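\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\Hg}{\mathcal{H}}
\newcommand{\ima}{{\rm Im}\,}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\begin{document}

\title[Reproducing kernels with an incomplete biorthogonal system]
{Reproducing kernels with an incomplete biorthogonal system:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baranov and Belov showed that the system biorthogonal to a complete
minimal system of reproducing kernels may be incomplete. They gave two
separate constructions, one for spaces of entire functions with a Riesz
basis of kernels and one for model subspaces $K_\Theta$. We obtain both
theorems, under the original hypotheses, from one elementary argument.
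Starting with a known complete minimal system, we delete one point and
move a sparse sequence of others. The proof comes down to inverting a small
perturbation of a diagonal matrix. We also include a short proof of their
converse theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The problem}
A system of vectors in a Hilbert space is called {\it exact} if it is
complete and none of its proper subsystems is. Such a system has a unique
biorthogonal system, which need not be complete. In the standard example one takes
an orthonormal basis $\{e_k\}_{k\ge0}$ and the exact system
\begin{equation}
\label{standard}
e_0+e_1,\quad e_0+e_2,\quad e_0+e_3,\quad\dots;
\end{equation}
its biorthogonal system $\{e_k\}_{k\ge1}$ is orthogonal to $e_0$. We are
concerned with the same phenomenon for the reproducing kernels $k_\lambda$
of a Hilbert space of analytic functions.

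\begin{question}
Which spaces contain an exact system $\{k_\lambda\}_{\lambda\in\Lambda}$
whose biorthogonal system is incomplete?
\end{question}

There is no such system in the Paley--Wiener space (R.M.~Young \cite{Y}), nor
in de Branges spaces whose phase function has bounded derivative
(E.~Fricain \cite{Fr}). A.~Baranov and Yu.~Belov \cite{BB} found two large
classes of spaces where such systems exist, and thereby answered a question of
N.K.~Nikolski. We reprove their theorems by showing that, in all these spaces,
example \eqref{standard} itself can be imitated by reproducing kernels.

\subsection{The class $\mathfrak{R}$ and its parameters}
As in \cite{BB}, let $\mathfrak{R}$ be the class of infinite-dimensional
Hilbert spaces $\Hg$ of entire functions such that
\begin{itemize}
\item[(A1)] all point evaluations are bounded on $\Hg$;
\item[(A2)] $f/(z-a)\in\Hg$ whenever $f\in\Hg$ and $f(a)=0$;
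\item[(A3)] for some set $T=\{t_n\}$, the system
$\{k_{t_n}/\|k_{t_n}\|\}$ is a Riesz basis of $\Hg$.
\end{itemize}
Here a {\it Riesz basis} is an isomorphic image of an orthonormal basis. A
{\it Riesz sequence} is a Riesz basis of its closed linear span.

We recall, with proof, the description of these spaces due to Belov,
Mengestie and Seip \cite{BMS}. Let $\{k_\lambda\}_{\lambda\in\Lambda}$ be exact,
with biorthogonal system $\{w_\lambda\}$. Fix $\nu\in\Lambda$ and put
$G=(z-\nu)w_\nu$, so that $G$ vanishes on $\Lambda$. If $a$ is any zero of
$G$, then, by (A2), $G/(z-a)$ is a nonzero element of $\Hg$. It vanishes on
$\Lambda\setminus\{a\}$, so completeness forces $a\in\Lambda$ and $G'(a)\ne0$.
Thus $G$ has simple zeros, its zero set is $\Lambda$, and
$w_\lambda=\frac{G}{G'(\lambda)(z-\lambda)}$. One calls $G$ the
{\it generating function} of $\Lambda$.

Let $F$ be the generating function of $T$. Since $F$ is entire,
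$t_n\to\infty$. Put
$$
b_n=\frac{\|k_{t_n}\|^2}{|F'(t_n)|^2},\qquad \beta_n=b_n^{1/2},\qquad
f_n(z)=\beta_n\frac{F(z)}{z-t_n}.
$$
Up to unimodular factors, $\{f_n\}$ is biorthogonal to the basis in (A3).
Hence $\{f_n\}$ is a Riesz basis too, and
\begin{equation}
\label{expansion}
f=\sum_n\frac{f(t_n)}{f_n(t_n)}\,f_n,\qquad f\in\Hg.
\end{equation}

\subsection{Main theorems}
The following is \cite[Theorem 1.1]{BB}, with the codimension specified.

\begin{theorem}
\label{main1}
Let $\Hg\in\mathfrak{R}$ satisfy $\sum_n b_n<\infty$. Then $\Hg$ contains an
exact system of reproducing kernels whose biorthogonal system spans a closed
subspace of codimension one. If $T\subset\mathbb{R}$, the kernels may be
taken at real points.
\end{theorem}

When $b_n$ decays no faster than a power of $|t_n|$, the summability
condition is also necessary \cite[Theorem 1.2]{BB}.

\begin{theorem}
\label{main2}
Let $\Hg\in\mathfrak{R}$ satisfy $\inf_n b_n(1+|t_n|)^N>0$ for some $N>0$.
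Then, for every exact system of reproducing kernels, the closed span of the
biorthogonal system has finite codimension. This codimension is zero if
$\sum_n b_n=\infty$.
\end{theorem}

\subsection{Model subspaces}
For an inner function $\Theta$ in the upper half-plane $\mathbb{C}^+$ or in
the unit disc $\mathbb{D}$, let $K_\Theta=H^2\ominus\Theta H^2$. The
reproducing kernels of $K_\Theta$ are, respectively,
\begin{equation}
\label{kernels}
k_\lambda(z)=\frac{i}{2\pi}\cdot
\frac{1-\overline{\Theta(\lambda)}\Theta(z)}{z-\overline\lambda}
\qquad\text{and}\qquad
k_\lambda(z)=\frac{1-\overline{\Theta(\lambda)}\Theta(z)}{1-\overline\lambda z}.
\end{equation}
A boundary point $\zeta$ lies in the {\it spectrum} $\sigma(\Theta)$ if
$\liminf_{z\to\zeta}|\Theta(z)|=0$. It is a {\it Carath\'eodory point} if, for
some unimodular $\alpha$, the quotient $(\Theta(z)-\alpha)/(z-\zeta)$ has a
finite nontangential limit at $\zeta$. In the half-plane we allow
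$\zeta=\infty$; the conditions then refer to $\Theta(-1/z)$ at $0$.
Nikolski's question was posed for model subspaces, and the answer is given
by \cite[Theorems 1.6 and 4.1]{BB}.

\begin{theorem}
\label{model}
Let $\Theta$ be inner in $\mathbb{C}^+$ or in $\mathbb{D}$, and suppose that
$\sigma(\Theta)$ contains a Carath\'eodory point. Then $K_\Theta$ contains an
exact system of reproducing kernels whose biorthogonal system spans a closed
subspace of codimension one.
\end{theorem}

\subsection{The method and earlier work}
In \cite{BB} one first constructs a generating function and then proves that
its zeros, whose positions are unknown, form a uniqueness set. For
Theorem \ref{main1} this takes lower bounds for a Cauchy transform outside
exceptional discs and a Liouville argument. Theorem \ref{model} has a different
and much longer proof, in two cases. It uses Krein's theorem on entire
functions of bounded type, Carleson sequences, and a lemma of Makarov and
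Poltoratski to remove real zeros. Later examples, with larger defects, are due to Baranov
and Yakubovich \cite{BY} and to Baranov \cite{Bar}; see also \cite{BBB}. They too
rest on entire functions. The idea of confining the construction to a sparse
subsequence is already present in \cite{BB}, and it is isolated as a
reduction step in \cite[Section 6]{Bar}.

Here the points are prescribed directly: we delete one point of $T$ and move a
sparse sequence of points $t_n$ by about $\beta_n|t_n|$. The generating
function of the new set never appears. Completeness, minimality and the span of
the biorthogonal system are all read off from one invertible matrix, in the manner
of the classical Paley--Wiener stability theorem for bases. The argument
(Proposition \ref{key}) gives Theorems \ref{main1} and \ref{model} at once.

The closest work in spirit is that of Baranov, Hartmann and Kellay \cite{BHK}.
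Near a Carath\'eodory point of the spectrum they find uniformly minimal
sequences of normalized kernels with no Riesz subsequence, and they relate
uniform minimality to the failure of norm convergence to the boundary kernel.
This is the behaviour of \eqref{standard}, and we claim no novelty for it. What
we add is that such kernels can be chosen to form, together with the unmoved
ones, an exact system with an incomplete biorthogonal system.

Theorem \ref{main2} is included to complete the picture. Its proof keeps the
mechanism of \cite{BB}, where repeated division yields enough decay to contradict
completeness. We express it through a difference quotient operator of the kind
used in \cite{Bar}; compare \cite[Theorem 2.2]{Bar}. The further results of
\cite[Sections 3 and 5]{BB} are not treated here.

\section{Proof of Theorems \ref{main1} and \ref{main2}}

Let $\Omega$ be $\mathbb{C}$ or $\mathbb{C}^+$, and let $\Hg$ be a Hilbert
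space of analytic functions in $\Omega$ with bounded point evaluations. Let $F$
be analytic in $\Omega$, with simple zeros and zero set $T$. Suppose that we are
given numbers $\beta_t>0$ and that
$$
f_t(z):=\beta_t\frac{F(z)}{z-t}\in\Hg,\qquad t\in T.
$$
For $S\subset T$, let $\Hg_S$ be the closed linear span of $\{f_s\}_{s\in S}$.
Its elements vanish on $T\setminus S$.

\begin{proposition}
\label{key}
Assume that
\begin{itemize}
\item[(a)] for every $S\subset T$, each $f\in\Hg$ vanishing on $T\setminus S$
belongs to $\Hg_S$;
\item[(b)] $\{f_t\}_{t\in T_0}$ is a Riesz sequence for some unbounded
$T_0\subset T$;
\item[(c)] there is a bounded linear functional $L$ on $\Hg$ with
$L(f_t)=\beta_t$ for all $t\in T$.
\end{itemize}
Then there is an exact system $\{k_\lambda\}_{\lambda\in\Lambda}$,
$\Lambda\subset\Omega$, whose biorthogonal system has closed linear span
$\ker L$. If $T$ is real, so is $\Lambda$.
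\end{proposition}

One may think of $L(f)$ as the value of $zf/F$ at infinity. This functional
plays the part of $e_0$ in \eqref{standard}, and the functionals $\phi_k$,
$k\ge1$, defined below play the part of $e_k$.

\begin{proof}
For $\lambda\in\Omega\setminus T$ define a bounded functional by
$\Phi_\lambda(f)=\lambda f(\lambda)/F(\lambda)-L(f)$. Then
\begin{equation}
\label{entry}
\Phi_\lambda(f_t)=\frac{\beta_t\,t}{\lambda-t},\qquad t\in T.
\end{equation}
We may assume that $0\notin T_0$. Since $T$ is countable, for each $t\in T_0$
we can fix a point
$$
\lambda(t)=t(1+\theta_t\beta_t)\in\Omega\setminus T,\qquad
\tfrac12\le\theta_t\le1.
$$
Then $|\lambda(t)|>|t|$ and $\Phi_{\lambda(t)}(f_t)=1/\theta_t\in[1,2]$.

\smallskip
{\bf Step 1: an almost diagonal matrix.}
We choose $s_0,s_1,\ldots\in T_0$ inductively, writing
$$
\lambda_k=\lambda(s_k),\qquad \phi_0=L/\beta_{s_0},\qquad
\phi_k=\Phi_{\lambda_k}\quad(k\ge1).
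$$
Take any $s_0$, and suppose that $s_0,\dots,s_{k-1}$ have been chosen. Fix $j<k$
and let $t\to\infty$ in $T_0$. Then $\phi_j(f_t)\to0$, because the values of a
bounded functional on a Riesz sequence are square summable. Also
$\Phi_{\lambda(t)}(f_{s_j})\to0$, by \eqref{entry}. So we can choose $s_k$ with
$$
|s_k|>2^k+|\lambda_{k-1}|,\qquad
\sum_{j<k}\Big(|\phi_j(f_{s_k})|^2+|\phi_k(f_{s_j})|^2\Big)<2^{-k-1}.
$$
The matrix $\big(\phi_k(f_{s_j})\big)_{k,j\ge0}$ has diagonal entries in
$[1,2]$, and its off-diagonal part has Hilbert--Schmidt norm less than $1$.
It is therefore bounded and invertible on $\ell^2$. Put $S=\{s_k\}_{k\ge0}$.
Since $\{f_{s_j}\}$ is a Riesz basis of $\Hg_S$, the map
$$
U:\Hg_S\to\ell^2,\qquad Uf=\big(\phi_k(f)\big)_{k\ge0},
$$
is an isomorphism. We show that the required set is
$$
\Lambda=(T\setminus S)\cup\{\lambda_k\}_{k\ge1}.
$$

{\bf Step 2: completeness.}
Let $f\in\Hg$ vanish on $\Lambda$. Then $f\in\Hg_S$ by (a), and
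$$
Uf=L(f)\cdot(1/\beta_{s_0},-1,-1,\dots).
$$
This sequence lies in $\ell^2$, so $L(f)=0$. Hence $Uf=0$ and $f=0$.

\smallskip
{\bf Step 3: the biorthogonal system.}
Let $\{e_k\}_{k\ge0}$ be the standard basis of $\ell^2$. For $t\in T\setminus S$
the sequence $v_t=(\phi_k(f_t))_{k\ge0}$ is in $\ell^2$, by \eqref{entry} and
the bound $|\lambda_k|>2^k$, $k\ge 1$. Put
$$
g_{\lambda_k}=U^{-1}e_k\quad(k\ge1),\qquad\quad
g_t=f_t-U^{-1}v_t\quad(t\in T\setminus S).
$$
Each of these functions $g$ is annihilated by $\phi_0$, that is, by $L$.
Consequently $\phi_j(g)=\lambda_jg(\lambda_j)/F(\lambda_j)$ for $j\ge1$. Thus
$g_{\lambda_k}(\lambda_j)\ne0$ exactly when $j=k$, while $g_t(\lambda_j)=0$ for
all $j\ge1$. On $T\setminus S$ we have $g_{\lambda_k}=0$ and $g_t=f_t$. So each
$g_\lambda$ vanishes on $\Lambda\setminus\{\lambda\}$ and not at $\lambda$.
This means that $\{k_\lambda\}_{\lambda\in\Lambda}$ is exact and that its
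biorthogonal system is $\{g_\lambda\}\subset\ker L$, up to nonzero factors.

Finally, the closed span of $\{g_\lambda\}\cup\{U^{-1}e_0\}$ contains $\Hg_S$,
and hence every $f_t$. By (a) with $S=T$, it is $\Hg$. So the closed span of
$\{g_\lambda\}$ has codimension at most one. As $L\ne0$, it equals $\ker L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Proposition \ref{key} with $\Omega=\mathbb{C}$ and $\beta_{t_n}=\beta_n$.
Condition (a) follows from \eqref{expansion}, and (b) holds with $T_0=T$. For (c),
take $L\big(\sum_n a_nf_n\big)=\sum_n a_n\beta_n$, which is bounded because
$\sum_n\beta_n^2<\infty$.
\end{proof}

We pass to Theorem \ref{main2}. Let $\{k_\lambda\}_{\lambda\in\Lambda}$ be
exact in $\Hg\in\mathfrak{R}$, with generating function $G$. If
$\Lambda\subset T$, then $\Lambda=T$ and the biorthogonal system is complete.
Otherwise, after a translation, which preserves the hypotheses, we may assume
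that $0\in\Lambda\setminus T$. Normalize $G$ by $G'(0)=1$ and put
$G_\lambda=G/(z-\lambda)$. Let $M$ be the space of bounded functionals on $\Hg$
that annihilate all $G_\lambda$, $\lambda\in\Lambda$. The codimension to be
estimated is $\dim M$.

\begin{lemma}
\label{decay}
If $\psi\in M$ and $\psi(f_n)=O(\beta_n/|t_n|)$ as $n\to\infty$, then $\psi=0$.
\end{lemma}

\begin{proof}
Put $h_n=\psi(f_n)$ and write $G_0=\sum_n c_nf_n$. By \eqref{expansion}, $c_n=0$
exactly when $t_n\in\Lambda$, and the coefficient of $f_n$ in $G_\lambda$ is
$c_nt_n/(t_n-\lambda)$ whenever $t_n\ne\lambda$. By the hypothesis,
$$
p=\sum_n c_n\frac{t_nh_n}{\beta_n}\,f_n\in\Hg.
$$
This function vanishes on $\Lambda\cap T$, and for $\lambda\in\Lambda\setminus T$
$$
p(\lambda)=F(\lambda)\sum_n\frac{c_nt_nh_n}{\lambda-t_n}
=-F(\lambda)\psi(G_\lambda)=0.
$$
Hence $p=0$, that is, $c_nh_n=0$ for all $n$. This gives $h_m=0$ when
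$t_m\notin\Lambda$. When $t_m\in\Lambda$, it gives
$0=\psi(G_{t_m})=h_mG'(t_m)/f_m(t_m)$, and again $h_m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The operator $Rf=(f-f(0)G_0)/z$ is bounded on $\Hg$, by (A2) and the closed
graph theorem. We have $RG_0=0$ and $RG_\lambda=(G_\lambda-G_0)/\lambda$ for
$\lambda\in\Lambda\setminus\{0\}$, so the map $\psi\mapsto\psi\circ R$
preserves $M$. Partial fractions also give
\begin{equation}
\label{shift}
Rf_n=\frac{f_n+\beta_nu}{t_n},\qquad\text{where}\quad u=\frac{F(0)G_0-F}{z};
\end{equation}
in particular, $u\in\Hg$.

Fix an integer $K\ge N/2+1$, and suppose that $\psi\in M$ annihilates
$u,Ru,\dots,R^{K-1}u$. By \eqref{shift},
$$
\psi(R^Kf_n)=t_n^{-K}\psi(f_n)=O(\beta_n/|t_n|).
$$
Lemma \ref{decay} gives $\psi\circ R^K=0$, and the same identity then gives
$\psi=0$. Thus $\dim M\le K$.

If $M\ne\{0\}$, it follows that $\psi\circ R=\mu\psi$ for some nonzero
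$\psi\in M$ and some $\mu\in\mathbb{C}$. By \eqref{shift},
$(\mu t_n-1)\psi(f_n)=\beta_n\psi(u)$. Lemma \ref{decay} rules out $\mu\ne0$.
So the nonzero square summable sequence $(\psi(f_n))$ is a multiple of
$(\beta_n)$, and $\sum_n b_n<\infty$.
\end{proof}

\section{Application to model subspaces}

We apply Proposition \ref{key} with a Blaschke product in the role of $F$.
Besides the basic properties of Hardy spaces, we need only Frostman's theorem
\cite[Chapter II, Theorem 6.4]{Ga}: {\it if $\Theta$ is a nonconstant inner function,
then $(\Theta-\gamma)/(1-\overline\gamma\Theta)$ is a Blaschke product for almost
every $\gamma\in\mathbb{D}$.} We give $H^2(\mathbb{C}^+)$ the norm of
$L^2(\mathbb{R})$ and recall that $K_\Theta=H^2\cap\Theta\overline{H^2}$ in terms
of boundary values on $\mathbb{R}$.

\begin{proof}[Proof of Theorem \ref{model}]
{\bf Step 1: reduction to a Blaschke product.}
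This step is standard and is also made in \cite{BB}. Our problem is unchanged if
we relabel the points of the domain, or multiply $k_\lambda(z)$ by
$c(z)\overline{c(\lambda)}$ with a zero-free $c$. Indeed, the two spaces are then
related by a unitary map that takes kernels to nonzero multiples of kernels.

By \eqref{kernels}, composing $\Theta$ with $\zeta-1/z$ (for a finite point
$\zeta$ in the half-plane case) or with $\zeta\frac{z-i}{z+i}$ (in the disc case)
has this effect. So we may assume that $\Theta$ is inner in $\mathbb{C}^+$ and
that the given point is $\infty$. The hypotheses then imply
\begin{equation}
\label{hyp}
1-|\Theta(iy)|^2=O(1/y)\quad(y\to+\infty),\qquad\quad
\liminf_{z\to\infty}|\Theta(z)|<1.
\end{equation}
Choose $\gamma$ as in Frostman's theorem, outside the countable set of critical
values of $\Theta$. Then $B=(\Theta-\gamma)/(1-\overline\gamma\Theta)$ is a
Blaschke product with simple zeros. The identity
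$$
1-\overline{B(\lambda)}B(z)=
\frac{(1-|\gamma|^2)\big(1-\overline{\Theta(\lambda)}\Theta(z)\big)}
{\big(1-\gamma\overline{\Theta(\lambda)}\big)\big(1-\overline\gamma\Theta(z)\big)}
$$
shows that we may replace $\Theta$ by $B$ and that $B$ satisfies \eqref{hyp}.
The zero set $T$ of $B$ is unbounded. Otherwise $\sum_{t\in T}\ima t<\infty$ by the
Blaschke condition, and
$$
1-|B(z)|^2\le\sum_{t\in T}\frac{4\,\ima z\,\ima t}{|z-\overline t|^2}\to0,
\qquad z\to\infty,
$$
contrary to \eqref{hyp}.

\smallskip
{\bf Step 2: conditions (a)--(c).}
Take $\Hg=K_B$, $F=B$ and $\beta_t=(\ima t/\pi)^{1/2}$. Both
$f_t=\beta_tB/(z-t)$ and $B\overline{f_t}=\beta_t/(z-\overline t)$ are in $H^2$,
so $f_t\in K_B$.

(a) It suffices to show that a function $f\in K_B$ which vanishes on
$T\setminus S$ and is orthogonal to $\Hg_S$ is zero. Put
$\tilde f=B\overline f\in H^2$. By Cauchy's formula,
$0=\langle f_s,f\rangle=2\pi i\beta_s\tilde f(s)$ for $s\in S$. Thus
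$f\tilde f\in H^1$ vanishes on all of $T$, and $|f|^2=f\tilde f/B\in H^1$.
Functions in $H^1$ have zero integral over $\mathbb{R}$, so $f=0$.

(b) We have $\langle f_s,f_t\rangle=2\pi i\beta_s\beta_t/(s-\overline t)$. Hence
$\|f_t\|=1$, and
$|\langle f_s,f_t\rangle|^2\le 4\,\ima s/|s-\overline t|\to0$ as $t\to\infty$
with $s$ fixed. So we can choose $t_k\in T$, $k\ge1$, inductively with $|t_k|>k$ and
$\sum_{j<k}|\langle f_{t_j},f_{t_k}\rangle|^2<2^{-k-2}$. The Gram matrix of
$\{f_{t_k}\}$ then differs from the identity by an operator of Hilbert--Schmidt
norm less than $1$, so $\{f_{t_k}\}$ is a Riesz sequence. (This selection is
well known; see, e.g., \cite[Lemma 2.1]{BHK}.)

(c) By \eqref{hyp}, as $y\to+\infty$,
$$
|B(iy)|\to1,\qquad \|k_{iy}\|^2=\frac{1-|B(iy)|^2}{4\pi y}=O(y^{-2}).
$$
So the functionals $L_y(f)=iyf(iy)/B(iy)$ are uniformly bounded for large $y$.
Since $L_y(f_t)=\beta_t\,iy/(iy-t)\to\beta_t$, any weak limit point of $L_y$ as
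$y\to+\infty$ can be taken as $L$.

The theorem now follows from Proposition \ref{key}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bar}
A.~Baranov, {\it Spectral theory of rank one perturbations of normal compact
operators}, St.~Petersburg Math. J. {\bf 30} (2019); arXiv:1804.02349.

\bibitem{BB}
A.~Baranov, Yu.~Belov, {\it Systems of reproducing kernels and their
biorthogonal: completeness or incompleteness?}, Int. Math. Res. Not. (2011),
no.~22; arXiv:1005.1197.

\bibitem{BBB}
A.~Baranov, Yu.~Belov, A.~Borichev, {\it Spectral synthesis in de Branges
spaces}, Geom. Funct. Anal. {\bf 25} (2015); arXiv:1309.6915.

\bibitem{BHK}
A.~Baranov, A.~Hartmann, K.~Kellay, {\it Geometry of reproducing kernels in
model spaces near the boundary}, J. Math. Anal. Appl. {\bf 447} (2017);
arXiv:1509.09077.

\bibitem{BY}
A.~Baranov, D.~Yakubovich, {\it Completeness and spectral synthesis of
nonselfadjoint one-dimensional perturbations of selfadjoint operators},
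Adv. Math. {\bf 302} (2016); arXiv:1212.5965.

\bibitem{BMS}
Yu.~Belov, T.~Mengestie, K.~Seip, {\it Discrete Hilbert transforms on sparse
sequences}, Proc. London Math. Soc. {\bf 103} (2011), 73--105.

\bibitem{Fr}
E.~Fricain, {\it Compl\'etude des noyaux reproduisants dans les espaces
mod\`eles}, Ann. Inst. Fourier {\bf 52} (2002), 661--686.

\bibitem{Ga}
J.B.~Garnett, {\it Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{Y}
R.M.~Young, {\it On complete biorthogonal systems}, Proc. Amer. Math. Soc.
{\bf 83} (1981), 537--540.

\end{thebibliography}

\end{document}
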